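\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\rd}{\,\mathrm{d}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\bE}{\mathbb{E}}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Propagation of chaos and mean field limit of point charges in Born--Infeld electrostatics}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We derive the Vlasov equation from the deterministic motion of $N$ point charges in Born--Infeld electrostatics, on the torus in dimension $d\ge3$. The charges may have both signs, and there is no cutoff, smearing or noise. For independent initial data, the relative entropy per particle is bounded by a negative power of $N$ on every bounded time interval. If Born's field strength tends to infinity more slowly than $\ln N$, the limit is the Vlasov--Poisson equation, for as long as that equation has a classical solution. The force on a particle is not a sum over pairs. We estimate it by replacing the potential near the particle with a source-free one, and then moving the particle inside a much smaller ball.
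\end{abstract}

\section{Introduction}

The Born--Infeld electrostatic energy of a finite signed measure $\mu$ on $\T^d=(\R/\mathbb{Z})^d$, $d\ge 3$, is
\begin{equation}\label{Eb}
E_b[\mu]=\max\Big\{\int\phi\rd\mu-\int G_b(\nabla\phi)\rd x:\ \int\phi\rd x=0,\ |\nabla\phi|\le b\Big\}\,.
\end{equation}
Here $b\ge1$ is Born's maximal field strength, and
\[
G_b(p)=b^2G(p/b),\qquad G(p)=1-\sqrt{1-|p|^2}\,.
\]
The maximizer $\phi_b[\mu]$ exists and is unique, by compactness and strict convexity. Formally it solves
\begin{equation}\label{BI}
-\nabla\cdot\frac{\nabla\phi}{\sqrt{1-|\nabla\phi|^2/b^2}}=\mu-\mu(\T^d)\,,
\end{equation}
which is Poisson's equation with a neutralizing background when $b=\infty$.

Let $\mathcal Z$ be $\{1\}$ or $\{-1,1\}$. We consider $N$ particles with positions $x_i\in\T^d$, velocities $v_i\in\R^d$ and fixed signs $z_i\in\mathcal Z$. In the mean field scaling they move according to
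\begin{equation}\label{Newton}
\dot x_i=v_i,\qquad \dot v_i=F_i:=-N\nabla_{x_i}E_b[\mu_N],\qquad \mu_N=\frac1N\sum_{i=1}^Nz_i\delta_{x_i}\,.
\end{equation}
The energy of the point charges is finite, so nothing is subtracted or regularized. The next lemma, proved in Appendix \ref{app1}, gives a meaning to \eqref{Newton}.

\begin{lemma}\label{lem_flow}
The energy $E_b[\mu_N]$ is a Lipschitz function of $(x_1,\dots,x_N)$. The forces $F_i$ have bounded variation on $(\T^d)^N$, and $|F_i|\le b$.
\end{lemma}

By Ambrosio's theorem \cite{Amb}, a divergence-free vector field of locally bounded variation and at most linear growth has a unique flow which is defined for almost every initial point and preserves Lebesgue measure. This is our solution of \eqref{Newton}.

The expected limit is the Vlasov--Born--Infeld system for a probability density $f(t,x,v,z)$ on $\T^d\times\R^d\times\mathcal Z$:
\begin{equation}\label{V}
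\partial_tf+v\cdot\nabla_xf-z\nabla\phi\cdot\nabla_vf=0,\qquad \phi=\phi_b[\rho],\qquad \rho=\sum_{z}z\int f\rd v\,.
\end{equation}
Throughout, the initial density $f_0$ is positive and $C^1$, and for some $C_0$ it satisfies
\begin{equation}\label{f0}
f_0\le C_0e^{-|v|/C_0},\qquad |\nabla_{x,v}\ln f_0|\le C_0(1+|v|)\,.
\end{equation}
Smooth local Maxwellians are examples. We call a solution \emph{classical} on $[0,T]$ if $\nabla\phi\in C([0,T];C^1(\T^d))$ and $f$ is the transport of $f_0$ along the characteristics. The following lemma is proved in Appendix \ref{app2}.

\begin{lemma}\label{lem_V}
For every $1\le b<\infty$ and $T>0$, \eqref{V} has a classical solution on $[0,T]$. If a classical solution satisfies $|\nabla\phi|\le A$ up to some time $T'\le T$, then up to that time
\begin{itemize}
\item {\bf (R1)} $f\le\Lambda e^{-|v|/\Lambda}$, $\ |\nabla_v\ln f|\le\Lambda(1+|v|)$ and $\Lambda^{-1}\le\int f\rd v\le\Lambda$,
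\item {\bf (R2)} $|\nabla\phi|\le(1-\Lambda^{-1})b$ and $|\nabla^2\phi|\le\Lambda$,
\end{itemize}
where $\Lambda>1$ depends only on $d,T,A,f_0$.
\end{lemma}

The derivation of Vlasov equations from particles has been studied at length for pair forces. Lipschitz forces were treated in \cite{BH,Dob}, mildly singular ones in \cite{HJ}, and bounded ones by Jabin and Wang \cite{JW}. For the Coulomb force in three dimensions, \cite{LP} and \cite{FP} allow cutoffs at distances slightly above $N^{-1/3}$ and $N^{-5/12}$ respectively. A duality method covers square integrable forces \cite{BDJ} and sub-Coulomb forces \cite{NN}. The very recent preprint \cite{Cou} treats the repulsive Coulomb force with no cutoff; see also \cite{New}. In all these works the force on a particle is a linear function of the empirical measure.

When the particles are coupled to a field equation, the infinite self-energy of a point source is an additional obstacle, as discussed in \cite[Section 1]{EKR}. The Vlasov limits in \cite{EKR,Gol} are therefore proved for smeared particles, and so is the one in \cite{GI}, where the field equation is semilinear. The theory of Born and Infeld \cite{BI} was designed to remove this divergence, and Kiessling \cite{Kie04} has developed it as a model for point charges. Its price is the loss of superposition. Even the solvability and regularity of \eqref{BI} for given charges are delicate \cite{BS,Kie12,BDP}, and we know of no previous mean field limit for Born--Infeld point charges. This leaves two questions:
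\begin{itemize}
\item Does \eqref{Newton}, started from independent particles, converge to \eqref{V}?
\item Can $b$ tend to infinity together with $N$, so that the limit is the Vlasov--Poisson equation?
\end{itemize}

We answer both affirmatively. Let $f_N(t)$ be the law of the solution of \eqref{Newton} with initial law $f_0^{\otimes N}$, and set
\[
H_N(t)=\frac1N\int f_N\ln\frac{f_N}{f^{\otimes N}},\qquad \lambda_d=\frac{4}{d(d-1)(d+2)}\,.
\]
Integrals over phase space include the sum over the signs. Constants $c,C$ are positive, may change from line to line, and do not depend on $N$.

\begin{theorem}\label{thm_main}
Let $0<\lambda<\lambda_d$ and $1\le b<\infty$. Let $f$ be a classical solution of \eqref{V} on $[0,T]$ with $|\nabla\phi|\le A$. Then, for all $N\ge1$ and $0\le t\le T$,
\begin{equation}\label{main}
H_N(t)\le b^2e^{Cbt}N^{-\lambda}\,,
\end{equation}
where $C$ depends only on $d,\lambda,T,A,f_0$.
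\end{theorem}

One can always take $A=b$. Together with Lemma \ref{lem_V}, the theorem thus applies to every $f_0$ satisfying \eqref{f0} and to every time interval.

\begin{remark}
In three dimensions any $\lambda<2/15$ is allowed. We make no claim that this exponent is optimal.
\end{remark}

\begin{remark}
The proofs are unchanged if the sign of the force is reversed in \eqref{Newton} and \eqref{V}. They are also unchanged if $\dot x=v$ is replaced by $\dot x=v/m_z$ or by $\dot x=v/\sqrt{1+|v|^2}$. On the other hand, our field is electrostatic. The full Maxwell--Born--Infeld system, with magnetic field and radiation, is not treated here.
\end{remark}

Propagation of chaos follows at once. Let $f_{N,k}$ denote the $k$-particle marginal of $f_N$.

\begin{theorem}\label{thm_chaos}
In the setting of Theorem \ref{thm_main}, for $1\le k\le N$,
\[
\|f_{N,k}(t)-f(t)^{\otimes k}\|_{L^1}\le2\sqrt k\,b\,e^{Cbt}N^{-\lambda/2}\,.
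\]
In particular, the classical solution of \eqref{V} is unique.
\end{theorem}

\begin{proof}
The density $f_N$ is symmetric, and relative entropy with respect to a product measure is superadditive. Hence the relative entropy of $f_{N,k}$ with respect to $f^{\otimes k}$ is at most $NH_N/\lfloor N/k\rfloor\le2kH_N$. Pinsker's inequality gives the estimate. Every classical solution is the limit of $f_{N,1}$, so there is only one.
\end{proof}

The explicit dependence on $b$ in \eqref{main} allows us to answer the second question.

\begin{theorem}\label{thm_VP}
Let $0<\lambda<\lambda_d$, and let $f^\infty$ be a classical solution on $[0,T]$ of the Vlasov--Poisson system, i.e., of \eqref{V} with $b=\infty$. There is $C$, independent of $b$, $N$ and $k$, such that for all large $b$, $1\le k\le N$ and $0\le t\le T$,
\[
\|f_{N,k}(t)-f^\infty(t)^{\otimes k}\|_{L^1}\le Ck\big(b^{-2}+e^{Cb}N^{-\lambda/2}\big)\,.
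\]
For fixed $k$ the right side tends to $0$ if $b=b_N\to\infty$ and $b_N=o(\ln N)$.
\end{theorem}

\begin{remark}
The field of an isolated charge differs appreciably from the Coulomb field only within the Born radius $(bN)^{-1/(d-1)}$, which here is $o(N^{-1/2})$ when $d=3$. Still, Theorem \ref{thm_VP} starts from a different particle system than \cite{LP,FP,Cou}, and it neither implies nor follows directly from those results.
\end{remark}

Section \ref{sec_main} reduces Theorem \ref{thm_main} to a static estimate on the forces, Theorem \ref{thm_static}. Section \ref{sec_basic} collects the properties of the Born--Infeld potential that we need, and Section \ref{sec_static} proves Theorem \ref{thm_static}. Theorem \ref{thm_VP} is proved in Section \ref{sec_VP}.

\section{Proof of Theorem \ref{thm_main}}\label{sec_main}

We use the relative entropy method of Jabin and Wang \cite{JW}. Their exponential estimate comes from a combinatorial expansion of the sum over pairs, which has no counterpart here. Its place is taken by the following result, in which neither velocities nor time appear.

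\begin{theorem}\label{thm_static}
Let $0<\lambda<\lambda_d$ and $1\le b<\infty$. Let $(x_i,z_i)$, $i=1,\dots,N$, be independent with a common density $\nu\le\Lambda$ on $\T^d\times\mathcal Z$. Put $\rho=\sum_zz\nu(\cdot,z)$, and assume that $\phi=\phi_b[\rho]$ satisfies {\bf (R2)}. Define
\begin{equation}\label{Delta}
\Delta_i=\frac1b\big(F_i+z_i\nabla\phi(x_i)\big)\,.
\end{equation}
Then there are $c,C$, depending only on $d,\lambda,\Lambda$, such that
\begin{equation}\label{static}
\ln\bE\exp\Big(c\sum_{i=1}^N|\Delta_i|^2\Big)\le Cb^2N^{1-\lambda}\,.
\end{equation}
\end{theorem}

\begin{proof}[Proof of Theorem \ref{thm_main}]
Take $\Lambda$ from Lemma \ref{lem_V}. Define $\Delta_i$ by \eqref{Delta} at each time, so that $|\Delta_i|\le2$, and put
\[
\xi_i=\nabla_v\ln f(t,x_i,v_i,z_i),\qquad \Psi=-\sum_{i=1}^N\xi_i\cdot\Delta_i\,.
\]
The flow preserves Lebesgue measure, so $f_N$ is constant along almost every trajectory. The function $\ln f$ is $C^1$, and \eqref{V} gives $\frac{\rd}{\rd t}\ln f(t,x_i,v_i,z_i)=b\,\xi_i\cdot\Delta_i$. Therefore
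\begin{equation}\label{dH}
NH_N(t)=b\int_0^t\int\Psi f_N\rd t'\,.
\end{equation}
The integral converges absolutely, by {\bf (R1)}, \eqref{f0} and $|v_i(t)|\le|v_i(0)|+bt$. For any $\eta>0$, the entropy inequality gives
\begin{equation}\label{Gibbs}
\eta\int\Psi f_N\le NH_N+\ln\int e^{\eta\Psi}f^{\otimes N}\,.
\end{equation}

Under $f^{\otimes N}$, condition on all positions and signs. Then the $\Delta_i$ are fixed, and the $v_i$ are independent with densities at most $\Lambda^2e^{-|v|/\Lambda}$. The $\xi_i$ have mean zero, because $\int\nabla_vf\rd v=0$. If $\eta\le1/(4\Lambda^2)$, then $\eta|\xi_i\cdot\Delta_i|\le(1+|v_i|)/(2\Lambda)$. From $e^y\le1+y+y^2e^{|y|}$ we get
\[
\bE\big[e^{\eta\Psi}\,\big|\,(x_j,z_j)_{j\le N}\big]\le\prod_{i=1}^N(1+C\eta^2|\Delta_i|^2)\le\exp\Big(C\eta^2\sum_{i=1}^N|\Delta_i|^2\Big)\,.
\]
Fix $\eta$ so small that $C\eta^2$ is at most the constant $c$ in \eqref{static}. Theorem \ref{thm_static}, with $\nu=\int f\rd v$, bounds the last term of \eqref{Gibbs} by $Cb^2N^{1-\lambda}$. Hence \eqref{dH} yields
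\[
H_N(t)\le Cb\int_0^t\big(H_N+b^2N^{-\lambda}\big)\rd t'\,,
\]
and Gronwall's inequality gives \eqref{main}.
\end{proof}

The difficulty in Theorem \ref{thm_static} is that the potential of $\mu_N$ is singular at $x_i$, so $F_i$ cannot be read off from its gradient. We work with two radii $r\ll R$.
\begin{itemize}
\item The radius $R$ is slightly larger than the interparticle distance $N^{-1/d}$. Most balls of this radius carry charge $O(R^d)$. Removing that charge changes the potential very little, and leaves a smooth function $u$ in the typical case.
\item The radius $r$ is the size of the region that we deform in order to move one particle. If $r$ is too small, the self-field dominates the error. If $r$ is too large, the region contains other particles, and $\nabla u$ varies too much across it.
\end{itemize}
We will see that there is room between these two requirements. The particles for which the argument fails are few, and they do no harm because $|\Delta_i|\le2$.

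\section{Basic properties of the Born--Infeld potential}\label{sec_basic}

We first scale out $b$. Call a function on $\T^d$ \emph{admissible} if it is $1$-Lipschitz. For a signed measure $\sigma$ of total mass zero, put
\[
J_\sigma(h)=\int h\rd\sigma-\int G(\nabla h)\rd x,\qquad E[\sigma]=\max_{h\text{ admissible}}J_\sigma(h)\,.
\]
If $\sigma=(\mu-\mu(\T^d))/b$, then $E_b[\mu]=b^2E[\sigma]$, and $\phi_b[\mu]/b$ maximizes $J_\sigma$. We will not assume that maximizers satisfy \eqref{BI}.

\begin{lemma}\label{lem_conc}
Let $h$ and $h'$ maximize $J_\sigma$ and $J_{\sigma'}$. For every admissible $\psi$,
\begin{equation}\label{conc}
J_\sigma(h)-J_\sigma(\psi)\ge\frac12\|\nabla(h-\psi)\|_{L^2}^2\,.
\end{equation}
Moreover,
\begin{equation}\label{stab}
\|\nabla(h-h')\|_{L^2}^2\le\int(h-h')\rd(\sigma-\sigma')\,.
\end{equation}
\end{lemma}

\begin{proof}
Since $G(p)-|p|^2/2$ is convex, for $0<t<1$ we have
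\[
J_\sigma(h)\ge J_\sigma((1-t)h+t\psi)\ge(1-t)J_\sigma(h)+tJ_\sigma(\psi)+\frac{t(1-t)}2\|\nabla(h-\psi)\|_{L^2}^2\,.
\]
Letting $t\to0$ gives \eqref{conc}. Adding \eqref{conc} for $(\sigma,h,h')$ and for $(\sigma',h',h)$ gives \eqref{stab}.
\end{proof}

For the rest of this section, $h$ maximizes $J_\sigma$, and $B=B(x_0;R)$ is an open ball with $R\le1/4$. Let $u$ minimize $\int G(\nabla u)\rd x$ among the admissible functions that equal $h$ outside $B$. We call $u$ the \emph{replacement} of $h$ in $B$, and write
\[
w=h-u,\qquad \beta=\frac d{d-1}\in(1,2)\,.
\]
Comparison with a source-free solution is a standard device in nonlinear potential theory; see for example \cite{DM}. The Lipschitz constraint makes it effective in the uniform norm.

\begin{lemma}\label{lem_repl}
If $|\sigma|(B)\le MR^d$, then
\begin{equation}\label{repl}
\|w\|_{L^\infty}\le CR^\beta,\qquad \|\nabla w\|_{L^2}^2\le CR^{d+\beta}\,,
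\end{equation}
where $C$ depends only on $d$ and $M$.
\end{lemma}

\begin{proof}
Put $m=\|w\|_{L^\infty}$. By \eqref{conc} and the minimality of $u$,
\[
\frac12\|\nabla w\|_{L^2}^2\le J_\sigma(h)-J_\sigma(u)\le\int w\rd\sigma\le MR^dm\,.
\]
Extend $w$ from $B$ to $\R^d$ by zero. It is $2$-Lipschitz, so $|w|\ge m/2$ on a ball of radius $m/4$. Sobolev's inequality then gives $m^d\le C\|\nabla w\|_{L^2}^2$. Thus $m^{d-1}\le CR^d$, and both estimates follow.
\end{proof}

We next use the following case of Savin's small perturbation theorem \cite{Sav}. Let $\mathcal F(X,p)$ be smooth and nondecreasing in the symmetric matrix $X$, with $\mathcal F(0,p)=0$. Assume that it is uniformly elliptic on the set $|X|,|p|\le2\delta$. Then there is $c_1>0$ such that every viscosity solution of $\mathcal F(\nabla^2\tilde u,\nabla\tilde u)=0$ in $B(0;1)$ with $|\tilde u|\le c_1$ is $C^2$ in $B(0;1/2)$, with $|\nabla\tilde u|,|\nabla^2\tilde u|\le\delta$ there. The number $c_1$ depends only on $d$, $\delta$, and the ellipticity constants and $C^2$ norm of $\mathcal F$ on that set.

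\begin{lemma}\label{lem_reg}
Let $0<\theta<1$. There are $a_0,C>0$, depending only on $d$ and $\theta$, with the following property. If $|p_0|\le1-\theta$ and
\[
a^2:=R^{-d}\int_B|\nabla u-p_0|^2\rd x\le a_0^2\,,
\]
then
\begin{itemize}
\item {\bf (U1)} $u$ is $C^2$ in $B(x_0;R/2)$, with $|\nabla u|\le1-\theta/2$ and $|\nabla^2u|\le C/R$ there,
\item {\bf (U2)} $|\nabla u(x_0)-p_0|\le Ca$.
\end{itemize}
\end{lemma}

\begin{proof}
Replacing $u$ by $u(x_0+Rx)/R$, we may assume $B=B(0;1)\subset\R^d$.

Suppose that $\psi\in C^2$ touches $u$ from above at $y\in B$, with $|\nabla\psi(y)|<1$. We claim that $\nabla\cdot(\nabla G(\nabla\psi))\ge0$ at $y$. Suppose not. After adding $|x-y|^4$ to $\psi$, there is a small closed ball $B'\subset B$ centered at $y$ on which $|\nabla\psi|<1$, $\nabla\cdot(\nabla G(\nabla\psi))<0$, and $\psi>u$ except at $y$. For small $\epsilon>0$, replacing $u$ by $\min\{u,\psi-\epsilon\}$ in $B'$ gives an admissible competitor. By convexity, this lowers $\int G(\nabla u)\rd x$ by at least
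\[
\int_{B'}\nabla G(\nabla\psi)\cdot\nabla(u-\psi+\epsilon)_+\rd x=-\int_{B'}(u-\psi+\epsilon)_+\nabla\cdot(\nabla G(\nabla\psi))\rd x>0\,,
\]
a contradiction. The opposite inequality holds for test functions touching from below.

Let $\tilde u$ be $u-p_0\cdot x$ minus its mean over $B$. By the claim, $\tilde u$ is a viscosity solution for
\[
\mathcal F(X,p)=\chi(p)\operatorname{tr}\big(\nabla^2G(p_0+p)X\big)\,,
\]
where $\chi\ge0$ is a smooth cutoff, equal to $1$ for $|p|\le\theta/2$ and to $0$ for $|p|\ge3\theta/4$. Poincar\'e's inequality gives $\|\tilde u\|_{L^2(B)}\le Ca$. Since $\tilde u$ is $2$-Lipschitz, it follows that $\|\tilde u\|_{L^\infty(B)}\le Ca^{2/(d+2)}$. For small $a_0$, Savin's theorem with $\delta=\theta/4$ gives {\bf (U1)}.

In $B(0;1/2)$, $\tilde u$ now solves the linear equation $\operatorname{tr}(\nabla^2G(\nabla u)\nabla^2\tilde u)=0$, whose coefficients are uniformly elliptic and Lipschitz. The interior estimates for such equations \cite[Chapters 6 and 9]{GT} give $|\nabla\tilde u(0)|\le C\|\tilde u\|_{L^2(B)}$, which is {\bf (U2)}.
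\end{proof}

The last lemma identifies the force on an isolated charge. We differentiate the energy along a local deformation, as is done for Coulomb systems in \cite{Ser}. Here a deformed potential may violate the Lipschitz constraint. We restore the constraint by mixing in a small amount of $u$.

\begin{lemma}\label{lem_force}
Let $\sigma=q\sum_jz_j\delta_{x_j}-q\sum_jz_j$ with $0<q\le1/N$, and assume that $E[\sigma]$ is differentiable with respect to $x_i$ at the given configuration. Let $B=B(x_i;R)$, and assume $|\sigma|(B)\le MR^d$ and {\bf (U1)}. If $r\le R/2$ and $B(x_i;r)$ contains no other particle, then
\begin{equation}\label{force}
\big|\nabla_{x_i}E[\sigma]-qz_i\nabla u(x_i)\big|\le\frac Cr\Big(R^{d+\beta}+\frac{r^{d+2}}{R^2}\Big)\,,
\end{equation}
where $C$ depends only on $d,\theta,M$.
\end{lemma}

\begin{proof}
Write $B_r=B(x_i;r)$ and $p=\nabla u(x_i)$. Fix a unit vector $\omega$, and $\chi\in C_c^\infty(B_r)$ with $0\le\chi\le1$, $\chi(x_i)=1$ and $|\nabla\chi|\le2/r$. For small $t>0$, the map
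\[
\Phi(y)=y+t\chi(y)\omega
\]
is a diffeomorphism that preserves $B_r$, moves $x_i$ to $x_i+t\omega$, and fixes the other particles. Its Jacobian $j$ equals $1$ outside $B_r$, and $|j-1|\le2t/r$. Let $\sigma_t$ correspond to the new configuration. We test $J_{\sigma_t}$ with
\[
h_t=u+(1-\tau)\,w\circ\Phi^{-1},\qquad \tau=Kt/r\,,
\]
where $K\ge1$ is fixed below.

\emph{Admissibility.} For almost every $y$,
\begin{equation}\label{mix}
\nabla h_t(\Phi(y))=(1-\tau)\nabla h(y)+\tau\big(\nabla u(y)+\zeta(y)\big)\,,
\end{equation}
where
\[
\tau\zeta=\nabla u\circ\Phi-\nabla u+(1-\tau)\big((\nabla\Phi)^{-T}-I\big)\nabla w\,.
\]
The function $\zeta$ vanishes outside $B_r$. In $B_r$, {\bf (U1)} gives $|\zeta|\le CK^{-1}(r/R+|\nabla w|)$. Since $|\nabla w|\le2$, we can fix $K$ so that $|\zeta|\le\theta/2$. Then $|\nabla u+\zeta|\le1$, and \eqref{mix} shows that $h_t$ is admissible once $\tau<1$.

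\emph{The field term.} Put $\tilde G(p')=G(p')-G(p)-\nabla G(p)\cdot(p'-p)$. Gradients have mean zero on $\T^d$, so $\int G(\nabla\psi)\rd x-\int\tilde G(\nabla\psi)\rd x$ does not depend on $\psi$. The function $\tilde G$ is convex. Since $|p|\le1-\theta/2$, it satisfies $0\le\tilde G(p')\le C|p'-p|^2$ for all $|p'|\le1$. Hence in $B_r$,
\[
\tilde G(\nabla h)+\tilde G(\nabla u+\zeta)\le C\big(|\nabla w|^2+r^2/R^2\big)\,.
\]
By a change of variables, \eqref{mix} and convexity,
\[
\begin{split}
\int\tilde G(\nabla h_t)&\le\int\big[(1-\tau)\tilde G(\nabla h)+\tau\tilde G(\nabla u+\zeta)\big]j\\
&\le(1-\tau)\int\tilde G(\nabla h)+\tau\int\tilde G(\nabla u)+C\tau\int_{B_r}\Big(|\nabla w|^2+\frac{r^2}{R^2}\Big)\,.
\end{split}
\]
The minimality of $u$ and \eqref{repl} now give
\begin{equation}\label{fieldterm}
\int G(\nabla h_t)\rd x\le\int G(\nabla h)\rd x+C\tau\Big(R^{d+\beta}+\frac{r^{d+2}}{R^2}\Big)\,.
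\end{equation}

\emph{The source term.} Let $s=q\sum_lz_l$, so that $|s|\le1$. The atoms of $\sigma_t$ are the images under $\Phi$ of the atoms of $\sigma$. Therefore
\[
\begin{split}
\int h_t\rd\sigma_t-\int h\rd\sigma={}&qz_i\big(u(x_i+t\omega)-u(x_i)\big)\\
&-\tau\int w\rd\sigma-(1-\tau)s\int w\,(j-1)\rd y\,.
\end{split}
\]
By \eqref{repl}, the second line is at most $C\tau R^{d+\beta}$ in absolute value.

Combining this with \eqref{fieldterm} and $E[\sigma_t]\ge J_{\sigma_t}(h_t)$, we obtain
\[
E[\sigma_t]-E[\sigma]\ge tqz_i\,p\cdot\omega-\frac{Ct}r\Big(R^{d+\beta}+\frac{r^{d+2}}{R^2}\Big)+o(t)\,.
\]
Divide by $t$ and let $t\to0$. The resulting inequality holds for every unit vector $\omega$, which proves \eqref{force}.
\end{proof}

\section{Proof of Theorem \ref{thm_static}}\label{sec_static}

Since $\sum_i|\Delta_i|^2\le4N$, we may assume that $N$ is large in terms of $d,\lambda,\Lambda$. Put
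\[
q=\frac1{bN},\qquad \sigma=\frac{\mu_N-\mu_N(\T^d)}b,\qquad h=\frac{\phi_b[\mu_N]}b,\qquad \bar h=\frac\phi b,\qquad \theta=\frac1\Lambda\,.
\]
Then $|\nabla\bar h|\le1-\theta$ and $|\nabla^2\bar h|\le\Lambda$. Almost surely $E[\sigma]$ is differentiable in the positions, and
\begin{equation}\label{Dscaled}
\Delta_i=-q^{-1}\nabla_{x_i}E[\sigma]+z_i\nabla\bar h(x_i)\,.
\end{equation}

\medskip
{\bf STEP 1}: choose the two radii and sort the particles.

Let
\[
R=\big\lfloor(N/\ln N)^{1/d}\big\rfloor^{-1},\qquad n=NR^d,\qquad r=R^{1+\frac\beta{d+2}}\,.
\]
For large $N$ we have $\ln N\le n\le2^d\ln N$, $R\le1/4$ and $r\le R/2$. The choice of $r$ makes the two terms in \eqref{force} equal. Note that
\[
\beta-1-\frac\beta{d+2}=\frac{d\lambda_d}2,\qquad \frac\beta{d+2}\ge\lambda_d,\qquad \frac\beta d\ge\frac1{d+1}\ge\lambda_d\,.
\]
Since $R^d=n/N$ and $\lambda<\lambda_d$, it follows that
\begin{equation}\label{scales}
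\Big(\frac{R^{d+\beta}}{qr}\Big)^2=b^2n^2R^{d\lambda_d}\le Cb^2N^{-\lambda},\qquad Nr^d+R^\beta\le CN^{-\lambda}\,.
\end{equation}

Divide $\T^d$ into cubes of side $R$. Call a cube \emph{heavy} if it contains more than $Ln$ particles, where $L=13\Lambda+1$. Call particle $i$ \emph{good} if $B(x_i;r)$ contains no other particle, and none of the $3^d$ cubes that touch or equal its own cube is heavy. Define
\begin{itemize}
\item $S_1$, the number of $i$ such that $B(x_i;r)$ contains another particle;
\item $S_2$, the number of particles in heavy cubes;
\item $S_3=N\|\nabla(h-\bar h)\|_{L^2}^2$.
\end{itemize}
A cube that is not heavy contains fewer particles than any heavy cube. Hence at most $S_1+3^dS_2$ particles are not good.

\medskip
{\bf STEP 2}: estimate $\sum_i|\Delta_i|^2$ for a fixed configuration.

Let $i$ be good, and put
\[
B_i=B(x_i;R),\qquad a_i^2=R^{-d}\int_{B_i}|\nabla(h-\bar h)|^2\rd x\,.
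\]
The ball $B_i$ is covered by $3^d$ cubes that are not heavy, so $|\sigma|(B_i)\le3^dLnq+|B_i|\le CR^d$. We claim that
\begin{equation}\label{one}
|\Delta_i|^2\le Ca_i^2+Cb^2N^{-\lambda}\,.
\end{equation}
Let $a_0$ be as in Lemma \ref{lem_reg}.

{\bf Case $a_i>a_0/2$}: the claim follows from $|\Delta_i|\le2$.

{\bf Case $a_i\le a_0/2$}: let $u$ be the replacement of $h$ in $B_i$, and $p_0=\nabla\bar h(x_i)$. Write
\[
\nabla u-p_0=\nabla(h-\bar h)-\nabla w+(\nabla\bar h-p_0)\,.
\]
By Lemma \ref{lem_repl} and $R^2\le R^\beta$,
\[
R^{-d}\int_{B_i}|\nabla u-p_0|^2\rd x\le3a_i^2+CR^\beta\,,
\]
which is at most $a_0^2$ for large $N$. Lemma \ref{lem_reg} gives {\bf (U1)} and $|\nabla u(x_i)-p_0|^2\le C(a_i^2+R^\beta)$. Lemma \ref{lem_force} and \eqref{scales} give
\[
\big|q^{-1}\nabla_{x_i}E[\sigma]-z_i\nabla u(x_i)\big|^2\le Cb^2N^{-\lambda}\,.
\]
In view of \eqref{Dscaled}, this proves \eqref{one}.

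Each point of $\T^d$ lies in at most $3^dLn$ of the balls $B_i$ with $i$ good. Therefore $\sum_{i\text{ good}}a_i^2\le3^dLS_3$. Using $|\Delta_i|\le2$ for the remaining particles, we conclude that
\begin{equation}\label{det}
\sum_{i=1}^N|\Delta_i|^2\le C\big(S_1+S_2+S_3+b^2N^{1-\lambda}\big)\,.
\end{equation}

\medskip
{\bf STEP 3}: bound the exponential moments.

By \eqref{det} and H\"older's inequality, it suffices to show that
\begin{equation}\label{goal}
\ln\bE e^{cS_l}\le CN^{1-\lambda},\qquad l=1,2,3\,.
\end{equation}
The density of each $x_i$ is at most $2\Lambda$.

{\bf Case $l=1$}: we have $S_1\le S_-+S_+$, where $S_-$ counts the $i$ with $|x_i-x_j|<r$ for some $j<i$, and $S_+$ is defined in the same way with $j>i$. Given $x_1,\dots,x_{i-1}$, the probability that $i$ is counted in $S_-$ is at most $CNr^d$. Thus $\bE e^{2S_-}\le(1+CNr^d)^N$, and the same bound holds for $S_+$. The Cauchy--Schwarz inequality and \eqref{scales} give \eqref{goal}.

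{\bf Case $l=2$}: for a collection $\mathcal Q$ of cubes, let $Z_{\mathcal Q}$ be the number of particles in its union. This variable is binomial with mean at most $2\Lambda n|\mathcal Q|$. Since $2(e^2-1)<13$,
\[
\bE e^{2Z_{\mathcal Q}}\le e^{13\Lambda n|\mathcal Q|}\,.
\]
For the collection of all heavy cubes, $S_2=Z_{\mathcal Q}\le2Z_{\mathcal Q}-Ln|\mathcal Q|$. Summing over all collections, and using $n\ge\ln N$ and $R^{-d}\le N$, we get
\[
\bE e^{S_2}\le\sum_{\mathcal Q}e^{-n|\mathcal Q|}=(1+e^{-n})^{R^{-d}}\le e\,.
\]

{\bf Case $l=3$}: let $\mathcal K$ be the set of $2$-Lipschitz functions on $\T^d$ with mean zero. It contains $h-\bar h$, and its elements are bounded by $\sqrt d$. For $\psi\in\mathcal K$ put
\[
Y(\psi)=\frac1b\int\psi\rd(\mu_N-\rho)\,.
\]
By \eqref{stab}, $S_3/N\le Y(h-\bar h)$. By Poincar\'e's inequality, $\|h-\bar h\|_{L^2}^2\le S_3/N$. Hence
\[
\frac{S_3}N\le\sup_{\psi\in\mathcal K}\big(2Y(\psi)-\|\psi\|_{L^2}^2\big)\,.
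\]
For fixed $\psi$, $NY(\psi)$ is a sum of $N$ independent, centered, bounded variables, each of variance at most $2\Lambda\|\psi\|_{L^2}^2$. So for a small $c$, depending only on $d$ and $\Lambda$,
\[
\bE e^{2cNY(\psi)}\le e^{Cc^2N\|\psi\|_{L^2}^2}\le e^{cN\|\psi\|_{L^2}^2}\,.
\]
In the uniform norm, $\mathcal K$ has an $\epsilon$-net with at most $\exp(C\epsilon^{-d})$ elements \cite{KT}. Restricting the supremum to the net changes it by at most $C\epsilon$. Bounding the maximum over the net by a sum, we obtain
\[
\ln\bE e^{cS_3}\le C\epsilon^{-d}+CN\epsilon\,.
\]
The choice $\epsilon=N^{-1/(d+1)}$ gives \eqref{goal}, and the proof of Theorem \ref{thm_static} is complete.\qed

\section{Proof of Theorem \ref{thm_VP}}\label{sec_VP}

Let $(f^b,\rho^b,\phi^b)$ be the classical solution of \eqref{V} on $[0,T]$, and let $\rho^\infty,\phi^\infty$ correspond to $f^\infty$. The main point is to bound $\nabla\phi^b$ independently of $b$. By Lemma \ref{lem_field} below, we can choose $A$, independent of $b$, so that $|\nabla\phi^b(0,\cdot)|\le A-1$ and $|\nabla\phi^\infty|\le A-1$. Let $b\ge2A$, and let $T_b\in(0,T]$ be the largest time up to which $|\nabla\phi^b|\le A$. On $[0,T_b]$, {\bf (R1)} and {\bf (R2)} hold for $f^b$ with $\Lambda$ independent of $b$. By \eqref{transport} below, {\bf (R1)} also holds for $f^\infty$.

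Put $g=\sqrt{f^b}-\sqrt{f^\infty}$. By the Cauchy--Schwarz inequality in $v$ and {\bf (R1)}, $\|\rho^b-\rho^\infty\|_{L^2}\le C\|g\|_{L^2}$. We have
\[
-\Delta(\phi^b-\phi^\infty)=\rho^b-\rho^\infty+\nabla\cdot\big(\nabla G_b(\nabla\phi^b)-\nabla\phi^b\big)\,,
\]
and $|\nabla G_b(p)-p|\le Cb^{-2}$ for $|p|\le A$. Thus, on $[0,T_b]$,
\begin{equation}\label{fielddiff}
\|\nabla(\phi^b-\phi^\infty)\|_{L^2}\le C\big(\|g\|_{L^2}+b^{-2}\big)\,.
\end{equation}
The function $g$ vanishes at $t=0$ and solves
\[
\partial_tg+v\cdot\nabla_xg-z\nabla\phi^b\cdot\nabla_vg=z\nabla(\phi^b-\phi^\infty)\cdot\nabla_v\sqrt{f^\infty}\,.
\]
Since $\int|\nabla_v\sqrt{f^\infty}|^2\rd v\le C$, we get
\[
\|g(t)\|_{L^2}\le C\int_0^t\big(\|g\|_{L^2}+b^{-2}\big)\rd t'\,,
\]
and hence $\|g\|_{L^2}\le Cb^{-2}$ on $[0,T_b]$.

By \eqref{fielddiff}, $\nabla(\phi^b-\phi^\infty)$ is then $O(b^{-2})$ in $L^2$. It is also Lipschitz in $x$, uniformly in $b$, so it is bounded by $1/2$ for large $b$. Thus $|\nabla\phi^b|\le A-1/2$ on $[0,T_b]$, which forces $T_b=T$.

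Theorem \ref{thm_chaos} now applies to $f^b$ with a constant independent of $b$. Finally,
\[
\|(f^b)^{\otimes k}-(f^\infty)^{\otimes k}\|_{L^1}\le k\|f^b-f^\infty\|_{L^1}\le2k\|g\|_{L^2}\le Ckb^{-2}\,,
\]
and the triangle inequality finishes the proof.\qed

\section{Appendix: proof of Lemma \ref{lem_flow}}\label{app1}

By \eqref{Eb}, $E_b[\mu_N]$ is a maximum of functions that are $(b/N)$-Lipschitz in each $x_i$. This gives the Lipschitz property and $|F_i|\le b$.

To prove bounded variation, fix $N$, $b$ and the signs, on which the constants in this appendix may depend. Write $U(\vec x)=E[\sigma]$, with $\vec x=(x_1,\dots,x_N)$ and $\sigma=(\mu_N-\mu_N(\T^d))/b$. The conjugate of $G$ is $G^*(D)=\sqrt{1+|D|^2}-1$, and
\begin{equation}\label{dual}
E[\sigma]=\inf\Big\{\int G^*(D)\rd x:\ D\in L^1(\T^d;\R^d),\ -\nabla\cdot D=\sigma\Big\}\,.
\end{equation}
This is the Fenchel--Rockafellar duality formula. Indeed, the functional is convex and continuous on $L^1$, and the constraint set contains the Coulomb field of $\sigma$. The annihilator of the divergence-free fields in $L^1$ consists of the gradients of Lipschitz functions.

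Let $\delta(\vec x)=\min\{1/2,\min_{i\ne j}|x_i-x_j|\}$, and suppose $\delta=\delta(\vec x)>0$. Let $\vec\omega=(\omega_1,\dots,\omega_N)$ be a unit vector. Choose a smooth divergence-free field $V$ that equals $\omega_i$ on $B(x_i;\delta/8)$ and satisfies $|\nabla^kV|\le C\delta^{-k}$ for $k=0,1,2$. For instance, take the sum over $i$ of the divergences of the antisymmetric matrix fields
\[
\frac{\chi_i(x)}{d-1}\big(\omega_i\otimes(x-x_i)-(x-x_i)\otimes\omega_i\big)\,,
\]
where $\chi_i$ is a cutoff supported in $B(x_i;\delta/4)$.

For $|t|\le c\delta$, the flow $\Phi_t$ of $V$ preserves volume and maps $x_i$ to $x_i+t\omega_i$. If $D$ satisfies the constraint in \eqref{dual} for $\vec x$, then $(\nabla\Phi_t\,D)\circ\Phi_t^{-1}$ satisfies it for $\vec x+t\vec\omega$. Hence
\[
U(\vec x+t\vec\omega)\le\int G^*(\nabla\Phi_t\,D)\rd x\,.
\]
The second $t$-derivative of the integrand is at most $C\delta^{-2}|D|$, because $|\nabla G^*|\le1$ and $|\nabla^2G^*(D)|\le(1+|D|^2)^{-1/2}$. A minimizing sequence in \eqref{dual} is bounded in $L^1$. Therefore
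\[
U(\vec x+t\vec\omega)+U(\vec x-t\vec\omega)-2U(\vec x)\le Ct^2\delta(\vec x)^{-2}\,.
\]
For $|t|>c\delta$ the same bound follows from the Lipschitz property. The left side has mean zero over $(\T^d)^N$, and $\delta^{-2}$ is integrable because $d\ge3$. So the second difference quotients of $U$ are bounded in $L^1$, and $\partial_{\vec\omega}^2U$ is a finite measure for every $\vec\omega$. By polarization, $\nabla U$ has bounded variation.\qed

\section{Appendix: proof of Lemma \ref{lem_V}}\label{app2}

We first estimate the field of a bounded charge density. Gradient bounds of this kind go back to Bartnik and Simon \cite{BS}. On the torus, the two-point maximum principle (see \cite{AC}) gives a short proof.

\begin{lemma}\label{lem_field}
Let $\rho$ be Lipschitz with $|\rho|\le L$, and let $1\le b<\infty$. Then $\phi=\phi_b[\rho]$ is a classical solution of \eqref{BI}, and
\[
|\nabla\phi|\le\frac{D_0}{\sqrt{1+D_0^2/b^2}},\qquad D_0=(L+1)\sqrt d\,.
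\]
Moreover, with $C$ depending only on $d$ and $L$,
\[
\|\phi\|_{C^{2,1/2}}\le C(1+\|\nabla\rho\|_{L^\infty}),\qquad \|\nabla^2\phi\|_{L^\infty}\le C\ln(e+\|\nabla\rho\|_{L^\infty})\,.
\]
\end{lemma}

\begin{proof}
Let $\gamma$ be a smooth odd function whose derivative lies between two positive constants, and which equals $s/\sqrt{1-s^2/b^2}$ as long as that quantity lies in $[-D_0,D_0]$. The equation
\[
-\nabla\cdot\Big(\gamma(|\nabla\phi|)\frac{\nabla\phi}{|\nabla\phi|}\Big)=\rho-\int\rho\rd x
\]
is uniformly elliptic. By the direct method and the De Giorgi--Nash and Schauder estimates \cite{GT}, it has a $C^2$ solution $\phi$ with mean zero.

Define $\psi$ on $[0,\sqrt d]$ by $\psi(0)=0$ and $\gamma(\psi'(s))=(L+1)(\sqrt d-s)$. Suppose that $\phi(x)-\phi(y)-2\psi(\operatorname{dist}(x,y)/2)$ has a positive maximum. Lift the maximum point to $\R^d\times\R^d$ so that $|x-y|=\operatorname{dist}(x,y)=:2s>0$. Since $\psi$ is increasing, it is a local maximum for the Euclidean distance as well. With $\omega=(x-y)/|x-y|$, we get
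\[
\nabla\phi(x)=\nabla\phi(y)=\psi'(s)\omega,\qquad \partial_\omega^2\phi(x)-\partial_\omega^2\phi(y)\le2\psi''(s)\,,
\]
and $\partial_{\omega'}^2\phi(x)\le\partial_{\omega'}^2\phi(y)$ for $\omega'\perp\omega$. Subtracting the equations at $x$ and $y$ yields
\[
-2L\le\rho(y)-\rho(x)\le2\gamma'(\psi'(s))\psi''(s)=-2(L+1)\,,
\]
which is impossible. Hence $|\nabla\phi|\le\psi'(0)$, which is the stated gradient bound. In particular $\phi$ solves \eqref{BI}, and by concavity it is $\phi_b[\rho]$.

Put $a=\nabla^2G(\nabla\phi/b)$, so that $\operatorname{tr}(a\nabla^2\phi)=-\rho+\int\rho\rd x$. Since $|\nabla\phi|/b\le D_0/\sqrt{1+D_0^2}$, the ellipticity constants depend only on $d$ and $L$. The De Giorgi--Nash estimate for $\nabla\cdot(a\nabla\partial_k\phi)=-\partial_k\rho$ bounds a H\"older norm of $a$. The $W^{2,p}$ estimate then gives $\|\nabla^2\phi\|_{L^{4d}}\le C$, and so $\|a\|_{C^{1/2}}\le C$. The Schauder estimate gives the $C^{2,1/2}$ bound.

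Finally, fix $x_0$ and put $k=\operatorname{tr}(a(x_0)\nabla^2\phi)$. The periodic Green function of this constant coefficient operator gives
\[
|\nabla^2\phi(x_0)|\le C\int\frac{|k(x)-k(x_0)|}{|x-x_0|^d}\rd x\,.
\]
By the equation,
\[
|k(x)-k(x_0)|\le\min\{2L,\|\nabla\rho\|_{L^\infty}|x-x_0|\}+C|x-x_0|^{1/2}|\nabla^2\phi(x)|\,.
\]
The first term contributes $C\ln(e+\|\nabla\rho\|_{L^\infty})$. The second contributes $C$, by H\"older's inequality and the $L^{4d}$ bound.
\end{proof}

Now let $\phi$ be any potential with $\nabla\phi\in C([0,T];C^1)$ and $|\nabla\phi|\le A$, and let $f$ be the transport of $f_0$ by the force $-z\nabla\phi$. Put $I(t)=\int_0^t(1+\|\nabla^2\phi\|_{L^\infty})\rd t'$. Along a characteristic the velocity changes by at most $AT$, and the flow and its inverse are $e^{I(t)}$-Lipschitz. From \eqref{f0} and the positivity of $f_0$ we get
\begin{equation}\label{transport}
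f\le Ce^{-|v|/C_0},\qquad \int f\rd v\ge c,\qquad |\nabla_{x,v}\ln f|\le C(1+|v|)e^{I(t)}\,.
\end{equation}
Consequently the charge density $\rho_f$ of $f$ satisfies
\begin{equation}\label{rhof}
|\rho_f|\le L,\qquad |\nabla\rho_f|+|\partial_t\rho_f|\le Ce^{I(t)}\,.
\end{equation}
Here $c,C,L$ depend only on $d,T,A,f_0$, and the bounds at time $t$ use $\phi$ only up to time $t$.

For a classical solution, Lemma \ref{lem_field} and \eqref{rhof} give $I'\le C(1+I)$. Hence $I\le C$, and {\bf (R1)} and {\bf (R2)} follow from \eqref{transport} and Lemma \ref{lem_field}.

For existence, take $A=b$ and the corresponding $L$. Let $\mathcal X$ be the closed convex set of $\rho\in C([0,T]\times\T^d)$ with
\[
|\rho|\le L,\qquad \ln(e+\|\nabla\rho(t)\|_{L^\infty})\le K_1e^{K_2t}\,.
\]
By \eqref{stab}, the $C^{2,1/2}$ bound and interpolation, $\rho\mapsto\nabla\phi_b[\rho]$ is continuous from $\mathcal X$ to $C([0,T];C^1)$. Let $f$ be the transport of $f_0$ by this field. Then $\rho\mapsto\rho_f$ is continuous, and it has relatively compact range by \eqref{rhof}. Lemma \ref{lem_field} and \eqref{rhof} also give constants $C_1,C_2$, independent of $K_1,K_2$, such that
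\[
\ln(e+\|\nabla\rho_f(t)\|_{L^\infty})\le C_1+C_2\int_0^tK_1e^{K_2t'}\rd t'\,.
\]
With $K_1=2C_1$ and $K_2=2C_2$, the map sends $\mathcal X$ into itself. Schauder's fixed point theorem provides a classical solution.\qed

\end{document}
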